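\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_{p}}

\begin{document}
\title[Return sets of additive maps]{Return sets of additive polynomial maps in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the dynamical Mordell--Lang problem for group endomorphisms of $\GG_a^N$ in characteristic $p$. We prove the conjecture of Ghioca and Scanlon for every endomorphism defined over a finite field, with arbitrary starting point and arbitrary target variety. The conjecture fails for products of such endomorphisms with linear maps, whose return sets can grow like exponential towers of any prescribed height. We prove a structure theorem for the return sets of these products and show that they are computable, although the first return time has no elementary upper bound.
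\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical theory}
Put $\NN:=\{0,1,2,\ldots\}$. For a self-map $\Phi$ of a variety, a point $x$ and a closed subset $V$, the \emph{return set} is
\[
R(\Phi,x,V):=\{n\in\NN;\ \Phi^n(x)\in V\}.
\]
In characteristic zero the dynamical Mordell--Lang conjecture predicts that it is the union of a finite set and finitely many arithmetic progressions. The group endomorphisms of $\GG_a^N$ are then linear, and for them the conjecture is the Skolem--Mahler--Lech theorem.

In characteristic $p$ other sets occur. For example, if $\theta$ is transcendental over $\FF_p$, then $(\theta+1)^n-\theta^n=1$ exactly when $n$ is a power of $p$. Let $q>1$ be a power of $p$, and let $c_0,\ldots,c_s\in\QQ$ be such that all the numbers
\begin{equation}\label{E:pset}
c_0+c_1q^{m_1}+\cdots+c_sq^{m_s},\qquad (m_1,\ldots,m_s)\in\NN^s,
\end{equation}
are integers. The nonnegative ones form a \emph{$p$-set}. A subset of $\NN$ is \emph{$p$-normal} if it agrees, outside a finite set, with a finite union of arithmetic progressions and $p$-sets. Derksen~\cite{D07} proved that the return sets of linear maps are $p$-normal and computable. The following is \cite[Conj.~13.2.0.1]{BGT16}, read with Derksen's conventions on finite sets and negative values.

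\begin{conjecture}[Ghioca--Scanlon]\label{Conj}
Every return set in characteristic $p$ is $p$-normal.
\end{conjecture}

Ghioca~\cite{G19} proved this for curves in tori. Corvaja, Ghioca, Scanlon and Zannier~\cite{CGSZ21} proved further cases for tori, and showed that the general toric case leads to open problems on polynomial-exponential equations. Xie and Yang~\cite{XY1} disproved the conjecture in its full generality, and proved a modified form for systems of bounded degree, in which the terms of \eqref{E:pset} are replaced by certain polynomials in $q^{m_j}$. Still more complicated return sets are exhibited in \cite{XY2,CLM}.

\subsection{The main result}
In characteristic $p$ an endomorphism of $\GG_a^N$ is a matrix of additive polynomials, and the degrees of its iterates usually grow exponentially. Such maps lie outside the structure theorems above. Fix an algebraically closed field $\Omega$ of characteristic $p$. We call a map or a closed set \emph{constant} if it is defined over $\Fbar$.

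Two definitions are needed. A subset of $\ZZ^m$ is \emph{$p$-linear} if it is a finite union of sets
\begin{equation}\label{E:plinear}
\{z\in\ZZ^m;\ \psi(z)\in c_0+q^{\ZZ}c_1+\cdots+q^{\ZZ}c_s+\Lambda\}.
\end{equation}
Here $\psi$ is a homomorphism to a $\QQ$-vector space $E$, the $c_i$ lie in $E$, and $\Lambda$ is a finitely generated subgroup of $E$. An \emph{iterated $p$-set} consists of the nonnegative numbers $n$ in \eqref{E:pset} for which $(n,m_1,\ldots,m_s)$ belongs to a given $p$-linear subset of $\ZZ^{1+s}$. Thus the exponents may themselves be required to be combinations of powers of $p$.

\begin{theorem}\label{T:Main}
Let $\Phi_0$ be a constant endomorphism of $\GG_a^{N_0}$ and let $A$ be a linear endomorphism of $\Omega^{N_1}$. Put $\Phi:=\Phi_0\times A$. Let $x$ be any point and $V$ any closed subset of $\Omega^{N_0+N_1}$, and put $R:=R(\Phi,x,V)$.
\begin{enumerate}
\item If $N_1=0$, then $R$ is $p$-normal.
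\item In general, $R$ agrees outside a finite set with a finite union of arithmetic progressions and iterated $p$-sets.
\item If the data are given over an explicit finitely generated field, then one can compute a definition of $R$ in the structure $(\NN,+,k\mapsto p^k)$. In particular, one can decide whether $R$ is empty and whether it is finite.
\end{enumerate}
\end{theorem}

Part (1) also covers the maps $u\mapsto\Phi_0(u)+y$ with $y\in\Omega^{N_0}$ arbitrary, because $(u,y)\mapsto(\Phi_0(u)+y,y)$ is a constant endomorphism. Our second result shows that iterated $p$-sets are needed in (2).

\begin{theorem}\label{T:Tower}
Let $r\geq1$ and put $q:=p^{2r}$. On $\GG_a^{2q}$ over $\FF_q(\theta)$, with coordinates $(y_c,z_c)_{c\in\FF_q}$, define
\[
\Phi:\quad y_c\mapsto(\theta+c)y_c,\qquad z_c\mapsto z_c^q+cz_c .
\]
Let $x$ be the point with $y_c=1$ and $z_c=\theta$ for all $c$. There is an explicit coset $V$ of a closed subgroup such that $R(\Phi,x,V)$ equals
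\[
\cT_r:=\left\{m_1+\cdots+m_r;\ m_1\in q^{\NN},\ m_{i+1}=p^{2i}q^{m_i}\ \ (1\leq i<r)\right\}.
\]
For $r\geq2$ this set is neither $p$-normal nor $p$-automatic.
\end{theorem}

So in every characteristic $p$, Conjecture~\ref{Conj} is false for endomorphisms of $\GG_a^N$. It holds for linear maps and for constant maps, but not for their products. Corollary~\ref{C:Nonelementary} shows moreover that the first return time in Theorem~\ref{T:Main} is not bounded by any elementary function of the size of the data.

The observation that constant additive maps can imitate linear recurrences, and so have return sets that are not eventually periodic, is due to Xie and Yang (see \cite{XY2,CLM}). Theorem~\ref{T:Tower} builds on that mechanism. What it adds is an exact return set of arbitrary tower height, with a coset as target. For constant endomorphisms of $\GG_a^N$, the Zariski dense orbit conjecture was proved by Ghioca and Saleh~\cite{GS}.

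We do not obtain a structure theorem for all endomorphisms of $\GG_a^N$. In particular, Theorem~\ref{T:Main} does not cover non-isotrivial Drinfeld modules.

\subsection{Methods of proof}
The argument has four steps.
\begin{enumerate}
\item[(I)] \underline{A degree bound}. The solutions of a certain Frobenius difference equation have bounded poles. This controls divisibility by Frobenius and makes linear relations computable (Theorem~\ref{T:Bound}).
\item[(II)] \underline{Frobenius orbits}. The points of a closed subset of $\GG_a^N\times\GG_m^s$ in a finitely generated Frobenius module are covered by sums of Frobenius orbits and subgroups (Theorem~\ref{T:ML}).
\item[(III)] \underline{The return set}. Membership in such a sum is a linear relation over $\FF_p[T,T^{-1}]$, where $T$ acts as Frobenius. We apply Step~II a second time, now over $\FF_p(T)$.
\item[(IV)] \underline{Extraction of digits}. Fixed linear combinations of the powers $(U+c)^n$ isolate the digits of $n$. Taking for $U$ first $\theta$ and then Frobenius, we force each term in the base $p$ expansion of $n$ to determine the position of the next.
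\end{enumerate}

\subsection{Outline of this paper}
Section~2 contains the elementary facts that we need about groups and $p$-linear sets. Steps (I)--(IV) occupy Sections 3--6. Parts (1) and (2) of Theorem~\ref{T:Main} are proved in \S\ref{S:proof}, Theorem~\ref{T:Tower} in \S\ref{S:tower}, and Theorem~\ref{T:Main}~(3) in Section~\ref{S:algorithm}.

\section{Preliminaries}

\subsection{Notation}
Closed sets are identified with their sets of $\Omega$-points.

\begin{center}
\begin{tabular}{l@{\ $=$\ }p{4in}}
$q$ & a power of $p$ greater than $1$.\\
$\tau=\tau_q$ & the coordinatewise $q$th power map, which is bijective on $\Omega$-points.\\
$K$ & a finitely generated subfield of $\Omega$.\\
$K_j$ & the subfield $K^{q^j}$ of $K$.\\
$G$ & a \emph{split group} $\GG_a^N\times\GG_m^s$, written additively.
\end{tabular}
\end{center}

The intersection $\bigcap_jK_j$ is the finite field $K\cap\Fbar$.

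\subsection{Split groups}\label{S:groups}
We use two standard facts \cite[Ch.~3]{Sp98}. Every closed subgroup $H$ of $G$ is a product $H_a\times H_m$ with $H_a\subseteq\GG_a^N$ and $H_m\subseteq\GG_m^s$. If $H$ is constant, then $G/H$ is isomorphic over $\Fbar$ to a split group.

A subgroup $\Gamma=\Gamma_a\times\Gamma_m$ of $G$ is \emph{admissible} for $\tau$ if $\Gamma_a$ is a finitely generated $\FF_p[\tau]$-module and $\Gamma_m$ is a finitely generated group. Then $\Gamma\subseteq G(K)$ for some $K$, each quotient $\Gamma/\tau^j\Gamma$ is finite, and $\Gamma$ is admissible for every positive power of $\tau$. Any point of $G$ can be adjoined to $\Gamma$ inside a larger admissible group. The image of $\Gamma$ under a constant homomorphism of split groups is admissible for a power of $\tau$.

An \emph{$F$-set} is a subset of $G$ of the form
\begin{equation}\label{E:Fset}
c_0+\tau^{\ZZ}c_1+\cdots+\tau^{\ZZ}c_m+H,
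\end{equation}
where $c_i\in G$, $\tau=\tau_q$ for some $q$, and $H$ is a closed subgroup defined over $\FF_q$. Unlike \cite{MS04}, we allow negative exponents. For any $\delta\geq1$, sorting the exponents modulo $\delta$ writes \eqref{E:Fset} as a finite union of $F$-sets for $\tau^\delta$. It follows that the preimage of an $F$-set under a surjective constant homomorphism of split groups is a finite union of $F$-sets.

\subsection{Properties of $p$-linear sets}
Cosets of subgroups of $\ZZ^m$ are $p$-linear, and so are preimages of $p$-linear sets under affine maps. The class is closed under coordinate projections, since the eliminated coordinates can be absorbed into $\Lambda$. It is also closed under finite intersections: sort the exponents into residue classes to obtain a common $q$, and take the direct sum of the vector spaces.

\begin{lemma}\label{L:exponents}
Let $\Lambda$ be a finitely generated subgroup of a $\QQ$-vector space $E$, let $c_0,\ldots,c_s\in E$, and put
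\[
g(l):=c_0+q^{l_1}c_1+\cdots+q^{l_s}c_s\qquad(l\in\ZZ^s).
\]
Then $g^{-1}(\Lambda)$ is a finite union of sets $\ell(\NN^u\times\ZZ^v)$, where $\ell:\ZZ^u\times\ZZ^v\to\ZZ^s$ is affine and
\[
g(\ell(m,m'))=c_0'+q^{\delta m_1}c_1'+\cdots+q^{\delta m_u}c_u'
\]
for some $\delta\geq1$ and $c_j'\in E$. If $\Lambda=0$, one can take $u=0$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being clear. If $c_i=0$ for some $i\geq1$, then $l_i$ is a free integer parameter and the induction hypothesis applies. So assume that $c_1,\ldots,c_s$ are nonzero.

Put $l_0:=0$. For a large constant $C$, call $l$ \emph{close} if $|l_i-l_j|\leq C$ for some $0\leq i<j\leq s$. The close tuples lie on finitely many hyperplanes $l_j=l_i+b$. On each hyperplane $g$ has the same form with $s-1$ exponents, so the induction hypothesis accounts for all close solutions.

Suppose first that some $c_i$, $0\leq i\leq s$, is not in $\QQ\Lambda$. This is always so when $\Lambda=0$. Take a linear form $f$ with $f(\Lambda)=0$ and $f(c_i)\neq0$. Every solution satisfies $\sum_{j=0}^s q^{l_j}f(c_j)=0$. If $l$ were not close, the nonzero term with the largest exponent would dominate in real absolute value. Hence all solutions are close.

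Suppose now that all $c_i$ lie in $\QQ\Lambda$. Take $f$ with $f(\Lambda)\subseteq\ZZ$ and $f(c_i)\neq0$ for all $i\geq1$. If $l$ is not close and has a negative coordinate, then the term of $f(g(l))$ with the smallest exponent has negative $p$-adic valuation, smaller than that of every other term. Thus $g(l)\notin\Lambda$. Therefore a solution which is not close has $l_1,\ldots,l_s>C$. For large $C$, the classes of $q^lc_i$ in the torsion group $\QQ\Lambda/\Lambda$ are periodic in $l>C$, say with common period $\delta$. The solutions with $l_1,\ldots,l_s>C$ then form finitely many sets $b+\delta\NN^s$.
\end{proof}

\begin{corollary}\label{C:line}
If $\Sigma\subseteq\ZZ$ is $p$-linear, then $\Sigma\cap\NN$ is $p$-normal.
\end{corollary}

\begin{proof}
We may assume that $\Sigma=\{n;\ na\in g(\ZZ^s)+\Lambda\}$ with $a\in E$. If $a\in\QQ\Lambda$, then $\Sigma$ is periodic. Otherwise choose a linear form $f$ with $f(\Lambda)=0$ and $f(a)=1$. Then
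\[
\Sigma=f\bigl(g(\ZZ^s)\cap(\Lambda+\ZZ a)\bigr),
\]
and we apply Lemma~\ref{L:exponents} to $\Lambda+\ZZ a$.
\end{proof}

\section{Step I: A degree bound}

\subsection{The formulation}

\begin{theorem}\label{T:Bound}
Let $\Gamma\subseteq G(K)$ be admissible for $\tau$.
\begin{enumerate}
\item There is $j_0\geq1$ such that $\Gamma\cap G(K_{j_0})\subseteq\tau\Gamma$.
\item The module of $\FF_p[\tau]$-linear relations among finitely many given points of $K^N$ is computable.
\end{enumerate}
\end{theorem}

Both parts rest on the following estimate.

\begin{lemma}\label{L:poles}
Let $\cD\subseteq G(K)$ be finite. There is a finite $\FF_p$-subspace $L\subseteq K$ with the following property. If $y_0=0$ and $y_1,\ldots,y_j\in G(K)$ satisfy
\begin{equation}\label{E:carry}
\tau y_{i+1}=y_i+d_i,\qquad d_i\in\cD,
\end{equation}
then all coordinates of all the $y_i$ belong to $L$.
\end{lemma}

\begin{proof}
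Choose a normal projective model of $K$ over $K\cap\Fbar$. Let $D=\sum_v m_vv$ be an effective Weil divisor bounding the poles of all coordinates of points of $\cD$. The space
\[
L:=\{y\in K;\ v(y)\geq-m_v\text{ for every prime divisor }v\}
\]
is finite and contains $0$ and $1$. In a single coordinate, \eqref{E:carry} reads $y'^q=y+d$ or $y'^q=yd$. If $y,d\in L$, then $q\,v(y')\geq-2m_v$ in both cases, so $y'\in L$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Bound}}
(1) Let $\cD$ be a set of representatives for $\Gamma/\tau\Gamma$, let $L$ be as in Lemma~\ref{L:poles}, and put $j_0:=|L|^{N+s}$. Take $\gamma\in\Gamma\cap G(K_{j_0})$. Repeated division by $\tau$ gives $d_i\in\cD$ and $\gamma_i\in\Gamma$ with
\[
\gamma=d_0+\tau d_1+\cdots+\tau^{i-1}d_{i-1}+\tau^i\gamma_i\qquad(i\geq0).
\]
For $0\leq i\leq j_0$ we can write $\gamma-\tau^i\gamma_i=\tau^iy_i$ with $y_i\in G(K)$. These points satisfy \eqref{E:carry} and $y_0=0$. Hence $y_a=y_b=:y$ for some $0\leq a<b\leq j_0$. Now
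\[
\tau^{b-a}y-y=\sum_{a\leq i<b}\tau^{i-a}d_i\in\Gamma\qquad\text{and}\qquad\tau^by\in\Gamma .
\]
So $y\equiv\tau^{b(b-a)}y\equiv0\pmod\Gamma$, and $\gamma=\tau^b(y+\gamma_b)\in\tau\Gamma$.

(2) We use the method of Chang~\cite[\S6]{C16}. Given $x_1,\ldots,x_m\in K^N$, let $\cD$ be their $\FF_p$-span and let $L$ be as in Lemma~\ref{L:poles}. For $h\in L^N[T]$, let $h^{(1)}$ be obtained by applying $\tau$ to the coefficients. We claim that for $a_1,\ldots,a_m\in\FF_p[T]$, one has $\sum_ia_i(\tau)x_i=0$ if and only if
\begin{equation}\label{E:difference}
\sum_{i=1}^m a_i(T)x_i=h^{(1)}-Th\qquad\text{for some }h\in L^N[T].
\end{equation}

Write the left side as $\sum_ld_lT^l$ with $d_l\in\cD$. If $\sum_l\tau^ld_l=0$, put $y_i:=-\sum_{l\geq i}\tau^{l-i}d_l$. These points satisfy \eqref{E:carry}, and they vanish for $i=0$ and for large $i$. So $h:=\sum_{i\geq0}y_{i+1}T^i$ solves \eqref{E:difference}. Conversely, \eqref{E:difference} makes the sum $\sum_l\tau^ld_l$ telescope to zero.

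The map $h\mapsto h^{(1)}-Th$ is $\FF_p[T]$-linear, and $L^N[T]$ is free of finite rank. Thus \eqref{E:difference} is a finite linear system over $\FF_p[T]$, which can be solved. \qed

\section{Step II: Frobenius orbits}

\subsection{The formulation}

\begin{theorem}\label{T:ML}
Let $X$ be a closed subset of a split group $G$ and let $\Gamma$ be admissible. There are finitely many $F$-sets contained in $X$ whose union contains $X\cap\Gamma$.
\end{theorem}

For tori this is a form of the theorem of Moosa and Scanlon~\cite{MS04}. The vector group case is treated by Ghioca~\cite{G08}, and Bell, Ghioca and Moosa~\cite{BGM} describe $X\cap\Gamma$ by finite automata for all commutative groups over finite fields. We need the form above for a product, where the same exponents act on both factors. The proof uses the descent argument of \cite{AV92,G08}.

\subsection{Fields of definition}
Let $X$ be irreducible. Choose a finite-dimensional subspace $W$ of the coordinate ring $\FF_p[G]$ such that $W\otimes\Omega$ is stable under translations and contains equations defining $X$. The span of all monomials of suitably bounded degree will do. Let $[X]$ be the space of elements of $W\otimes\Omega$ vanishing on $X$, viewed as a point of a Grassmannian.

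The group $G$ acts on this Grassmannian over $\FF_p$, and the orbit $O$ of $[X]$ consists of the points $[X-g]$ with $g\in G$. The zero set of $[X-g]$ is $X-g$. We choose $K$ such that $\Gamma\subseteq G(K)$ and $[X]$ is $K$-rational.

\begin{lemma}\label{L:descent}
Let $\gamma\in\Gamma$. If $[X-\gamma]$ is not $K_j$-rational, then $X\cap(\gamma+\tau^j\Gamma)$ lies in a proper closed subset of $X$.
\end{lemma}

\begin{proof}
Let $(e_\iota)$ be a basis of $K$ over $K_j$. Write each element $f$ of a $K$-rational basis of $[X-\gamma]$ as $\sum_\iota e_\iota f_\iota$ with $f_\iota\in W\otimes K_j$. All the $f_\iota$ vanish on $(X-\gamma)\cap G(K_j)$, and $\tau^j\Gamma\subseteq G(K_j)$. If they all vanished on $X-\gamma$, they would span $[X-\gamma]$, which would then be $K_j$-rational.
\end{proof}

\begin{lemma}\label{L:constant}
If $O$ has a $K_j$-rational point for every $j$, then some translate of $X$ is constant.
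\end{lemma}

\begin{proof}
This is clear if $K$ is finite. Otherwise $G(K_j)$ is dense in $G$, so the $K_j$-rational points are dense in the closure $\overline O$. Hence each graded piece of the ideal of $\overline O$ in Pl\"ucker coordinates is defined over $K_j$. Its reduced echelon basis is unique, and so has coefficients in $\bigcap_jK_j$. Thus $\overline O$ is constant. Its $\Fbar$-points are dense, so one of them lies in the open subset $O$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:ML}}\label{S:ML}
We use induction on $\dim X$, for all $G$ and $\Gamma$ at once. Points are $F$-sets, so we may assume that $X$ is irreducible of positive dimension.

Suppose that no translate of $X$ is constant. By Lemma~\ref{L:constant} there is $j$ such that no $[X-\gamma]$ is $K_j$-rational. Applying Lemma~\ref{L:descent} to representatives of $\Gamma/\tau^j\Gamma$, we see that $X\cap\Gamma$ lies in a proper closed subset of $X$. The induction hypothesis finishes this case.

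Otherwise, after translating $X$ and enlarging $\Gamma$, we may assume that $X$ is constant. Its stabilizer $B$ is then constant, and $X$ is the full preimage of its image in $G/B$. That image is closed, irreducible and constant, has dimension at most $\dim X$, and has trivial stabilizer. By \S\ref{S:groups} it suffices to treat the image. So we assume that $B=0$, and still that $\dim X>0$. We choose $q$, $W$ and $K$ afresh so that $X$ is defined over $\FF_q\subseteq K$ and $\Gamma\subseteq G(K)$ is admissible for $\tau=\tau_q$.

The scheme-theoretic stabilizer $\mathcal B$ of $[X]$ is a finite infinitesimal group scheme over $\FF_q$. So $\tau^c:G\to G$ factors through $G/\mathcal B$ for some $c\geq0$. The orbit map embeds $G/\mathcal B$ in the Grassmannian over $\FF_q$. Consequently,
\[
[X-\gamma]\text{ is $K_j$-rational}\quad\Longrightarrow\quad\tau^c\gamma\in G(K_j).
\]
Take $j:=j_0+c$ with $j_0$ as in Theorem~\ref{T:Bound}. For $\gamma\in\Gamma$, the right side implies $\gamma\in G(K_{j_0})$ and hence $\gamma\in\tau\Gamma$. By Lemma~\ref{L:descent}, the set $X\cap(\Gamma\setminus\tau\Gamma)$ therefore lies in a proper closed subset of $X$. By induction it is covered by finitely many $F$-sets contained in $X$, which we may take of the form
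\[
S=c_0+\tau^{\delta\ZZ}c_1+\cdots+\tau^{\delta\ZZ}c_m+H,\qquad\tau^\delta H=H .
\]
Since $\tau X=X$, the set
\[
\bigcup_{k\in\ZZ}\tau^kS=\bigcup_{\rho=0}^{\delta-1}\left(\tau^{\delta\ZZ}\tau^\rho c_0+\cdots+\tau^{\delta\ZZ}\tau^\rho c_m+\tau^\rho H\right)
\]
is a finite union of $F$-sets contained in $X$. These unions cover every point of $X\cap\Gamma$ of the form $\tau^k\gamma$ with $\gamma\in\Gamma\setminus\tau\Gamma$. The remaining points lie in $\bigcap_k\tau^k\Gamma\subseteq G(K\cap\Fbar)$, which is finite. \qed

\section{Step III: The return set}

\subsection{The multiplicative condition}

\begin{lemma}\label{L:mult}
Let $H$ be a closed subgroup of $\GG_m^s$, let $c_0,\ldots,c_m\in\GG_m^s$, and let $\psi:\ZZ^d\to\GG_m^s$ be a homomorphism. There are a $\QQ$-vector space $E$, a homomorphism $\psi':\ZZ^d\to E$, vectors $c_i'\in E$, and a union $C$ of residue classes in $\ZZ^d\times\ZZ^m$ to a common modulus, such that
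\[
\psi(z)\in c_0+\sum_{i=1}^m\tau^{k_i}c_i+H
\]
if and only if $(z,k)\in C$ and $\psi'(z)=c_0'+\sum_iq^{k_i}c_i'$.
\end{lemma}

\begin{proof}
Multiplication by $p$ is bijective on $\GG_m^s$ and on $H$, and $\tau$ is multiplication by $q$. Let $M$ be the $\ZZ[1/p]$-submodule of $\GG_m^s/H$ generated by $\psi(\ZZ^d)$ and the $c_i$. It is the direct sum of a finite module and a free module. The equation in the finite summand depends only on $(z,k)$ modulo a fixed integer, and defines $C$. The free summand embeds in $E:=M\otimes\QQ$.
\end{proof}

The following consequence is a version of known results on equations in multiplicative groups \cite{MS04,DM12}.

\begin{corollary}\label{C:torus}
If $Y\subseteq\GG_m^s$ is closed and $\psi:\ZZ^d\to\GG_m^s$ is a homomorphism, then $\psi^{-1}(Y)$ is $p$-linear.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:ML}, $\psi^{-1}(Y)$ is a finite union of preimages of $F$-sets. Apply Lemma~\ref{L:mult} to each. On a residue class modulo $\delta$ contained in $C$, substitute $k_i=\rho_i+\delta l_i$. What remains is a congruence on $z$ and a condition of the form \eqref{E:plinear}.
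\end{proof}

\subsection{The additive condition}
Suppose that $\Phi_0$ is defined over $\FF_q$. The ring of endomorphisms of $\GG_a^{N_0}$ over $\FF_q$ is a finite module over its central subring $\FF_p[\tau]$. Hence $\Phi_0$ is integral over $\FF_p[\tau]$. Every orbit $(\Phi_0^nx_0)_{n\geq0}$ thus satisfies a monic linear recurrence over $\FF_p[\tau]$, and lies in a finitely generated $\FF_p[\tau]$-module.

We also recall the shape of a linear recurrence sequence of vectors over an algebraically closed field of characteristic $p$. By the Jordan normal form, for large $n$ it equals
\begin{equation}\label{E:Jordan}
\mu_1^nb_1(n)+\cdots+\mu_t^nb_t(n),
\end{equation}
where the $\mu_j$ are nonzero scalars. The vectors $b_j(n)$ are linear combinations of binomial coefficients $\binom ni$, so they are periodic in $n$.

\begin{lemma}\label{L:add}
Let $H\subseteq\GG_a^{N_0}$ be a closed subgroup defined over $\FF_q$, and let $x_0,c_0,\ldots,c_m\in\Omega^{N_0}$. There are $n_1\in\NN$ and a $p$-linear set $\Sigma\subseteq\ZZ\times\ZZ^m$ such that for $n\geq n_1$ and $k\in\ZZ^m$,
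\[
\Phi_0^nx_0\in c_0+\sum_{i=1}^m\tau^{k_i}c_i+H\quad\Longleftrightarrow\quad(n,k)\in\Sigma .
\]
\end{lemma}

\begin{proof}
The quotient $\Omega^{N_0}/H$ is a module over $\FF_p[T,T^{-1}]$, with $T$ acting as $\tau$. Let $u_n$ and $\bar c_i$ be the images of $\Phi_0^nx_0$ and $c_i$. The sequence $(u_n)$ satisfies a monic linear recurrence over $\FF_p[T]$, whether or not $\Phi_0$ preserves $H$. The $u_n$ and the $\bar c_i$ therefore generate a finitely generated module, which is the direct sum of a finite module and a free module. We project the equation
\[
u_n=\bar c_0+T^{k_1}\bar c_1+\cdots+T^{k_m}\bar c_m
\]
to the two summands.

In the finite summand, $u_n$ is eventually periodic and $T$ has finite order. For large $n$ the projected equation is a congruence condition on $(n,k)$.

In the free summand, take coordinates and extend scalars to $\Omega':=\overline{\FF_p(T)}$. For large $n$, the component of $u_n$ has the form \eqref{E:Jordan}. When $n$ is restricted to a suitable residue class, the $b_j(n)$ do not vary. The projected equation then says that
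\[
(\mu_1^n,\ldots,\mu_t^n,T^{k_1},\ldots,T^{k_m})
\]
lies in a fixed closed subset of $\GG_m^{t+m}$ over $\Omega'$. By Corollary~\ref{C:torus}, applied over $\Omega'$, this is a $p$-linear condition on $(n,k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main} (1) and (2)}\label{S:proof}
Write $x=(x_0,x_1)$. By \eqref{E:Jordan}, the integers split into finitely many residue classes $P$, on each of which $A^nx_1=\sum_{j=1}^s\lambda_j^nb_j$ for large $n$, with $\lambda_j\in\Omega^\times$ and fixed vectors $b_j$. It suffices to describe $R\cap P$ for one such $P$. Put $\lambda:=(\lambda_1,\ldots,\lambda_s)\in\GG_m^s$ and
\[
X:=\Bigl\{(u,t)\in\GG_a^{N_0}\times\GG_m^s;\ \Bigl(u,\sum_jt_jb_j\Bigr)\in V\Bigr\}.
\]
For large $n\in P$ we have $n\in R$ if and only if $\xi_n:=(\Phi_0^nx_0,n\lambda)$ lies in $X$, where the torus is again written additively.

All the $\xi_n$ lie in one admissible group. By Theorem~\ref{T:ML}, it suffices to describe the set $R_S$ of large $n\in P$ with $\xi_n\in S$, for a single $F$-set $S$ as in \eqref{E:Fset}. We may assume that $\Phi_0$ is defined over the field $\FF_q$ belonging to $S$.

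Write $H=H_a\times H_m$, and apply Lemma~\ref{L:add} to the first factor and Lemma~\ref{L:mult} to the second. We obtain a $p$-linear set $\Sigma$ and vectors $\lambda',c_0',\ldots,c_m'$ in a $\QQ$-vector space, such that a large integer $n$ lies in $R_S$ if and only if
\begin{equation}\label{E:final}
(n,k)\in\Sigma\quad\text{and}\quad n\lambda'=c_0'+\sum_{i=1}^mq^{k_i}c_i'\qquad\text{for some }k\in\ZZ^m .
\end{equation}
Here all congruence conditions, including $n\in P$, have been absorbed into $\Sigma$.

Suppose that $\lambda'=0$, as is the case when $N_1=0$. By Lemma~\ref{L:exponents} with $\Lambda=0$, the solutions $k$ of the equation in \eqref{E:final} form finitely many cosets of subgroups of $\ZZ^m$. So \eqref{E:final} defines a $p$-linear subset of $\ZZ$, and $R_S$ is $p$-normal by Corollary~\ref{C:line}. This proves (1).

Suppose that $\lambda'\neq0$, and choose a linear form $f$ with $f(\lambda')=1$. Apply Lemma~\ref{L:exponents} with $\Lambda=\ZZ\lambda'$. On each of the resulting families $k=\ell(a,a')$, with $a\in\NN^u$ and $a'\in\ZZ^v$, the right side of the equation lies in $\ZZ\lambda'$. Applying $f$, we see that the equation is equivalent to one of the form
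\[
n=e_0+e_1q^{\delta a_1}+\cdots+e_uq^{\delta a_u},\qquad e_j\in\QQ,
\]
whose right side is an integer for all $a\in\NN^u$. The remaining condition is that $(n,\ell(a,a'))\in\Sigma$ for some $a'\in\ZZ^v$. It is $p$-linear in $(n,a)$. Each family thus contributes an iterated $p$-set. Since every $p$-set is an iterated $p$-set, this proves (2). \qed

\section{Step IV: Extraction of digits}

\subsection{The formulation}
In this section $r\geq1$ and $q=p^{2r}$. Put
\[
w_i:=p^{2(i-1)}\quad(1\leq i\leq r),\qquad w:=w_1+\cdots+w_r,
\]
and let $J$ be the set of sums of subsets of $\{w_1,\ldots,w_r\}$. Define $P_{n,j}\in\FF_p[U]$ by
\[
(U+X)^n\equiv\sum_{j=0}^{q-1}P_{n,j}(U)X^j\pmod{X^q-X}.
\]
By Lagrange interpolation there are $\kappa_{j,c}\in\FF_q$, independent of $n$, such that
\begin{equation}\label{E:Lagrange}
P_{n,j}(U)=\sum_{c\in\FF_q}\kappa_{j,c}(U+c)^n .
\end{equation}
The next lemma is a variant of the detection of digit sums in \cite{D07,CGSZ21}. The weights $w_i$ serve to tell the digits apart.

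\begin{lemma}\label{L:digits}
The following conditions on $n\in\NN$ are equivalent.
\begin{enumerate}
\item $P_{n,j}=0$ for all $j\notin J$, and $P_{n,w}=1$.
\item $n=m_1+\cdots+m_r$ with $m_i\in w_iq^{\NN}$.
\end{enumerate}
If they hold, then $P_{n,w-w_i}(U)=U^{m_i}$ for every $i$.
\end{lemma}

\begin{proof}
If (2) holds, then
\[
(U+X)^n\equiv\prod_{i=1}^r\left(U^{m_i}+X^{w_i}\right)\pmod{X^q-X}.
\]
The subset sums of the $w_i$ are distinct and at most $w\leq q-1$. This gives (1) and the last assertion.

Assume (1). Write $n$ as a sum of powers of $p$, each repeated according to its digit in base $p$. Give the summand $p^b$ the weight $p^{b\bmod 2r}$, which is congruent to it modulo $q-1$. By Lucas' theorem, $\binom ni\neq0$ in $\FF_p$ exactly when $i$ is a sum of some of these summands. For $1\leq j\leq q-1$ we have
\[
P_{n,j}(U)=\sum_{\substack{1\leq i\leq n\\ i\equiv j\ (\mathrm{mod}\ q-1)}}\binom niU^{n-i},
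\]
and there is no cancellation in this sum. So $P_{n,j}\neq0$ exactly when some nonempty collection of summands has total weight congruent to $j$ modulo $q-1$.

It follows that each weight lies in $J$, and so is one of the $w_i$. No two summands have the same weight, because $2w_i\leq q-1$ and $2w_i\notin J$. The total weight of any nonempty collection therefore lies in $[1,w]$. Since $P_{n,w}\neq0$, every $w_i$ occurs. This is (2).
\end{proof}

\subsection{Proof of Theorem~\ref{T:Tower}}\label{S:tower}
Define the linear forms
\[
Y_j:=\sum_{c\in\FF_q}\kappa_{j,c}y_c,\qquad Z_j:=\sum_{c\in\FF_q}\kappa_{j,c}z_c\qquad(0\leq j\leq q-1).
\]
The coordinates of $\Phi^n(x)$ are $y_c=(\theta+c)^n$ and $z_c=(\tau+c)^n(\theta)$. The ring $\FF_q[\tau]$ is commutative, so we may substitute either $\theta$ or $\tau$ for $U$ in \eqref{E:Lagrange}. Hence
\[
Y_j(\Phi^nx)=P_{n,j}(\theta),\qquad Z_j(\Phi^nx)=P_{n,j}(\tau)(\theta).
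\]
Let $V$ be defined by
\[
Y_j=0\quad(j\notin J),\qquad Y_w=1,\qquad Y_{w-w_{i+1}}=\left(Z_{w-w_i}\right)^{w_{i+1}}\quad(1\leq i<r).
\]
Each $w_{i+1}$ is a power of $p$, so $V$ is a fiber of a homomorphism.

Since $\theta$ is transcendental, the first two groups of equations hold at $\Phi^n(x)$ exactly when $n$ satisfies the conditions of Lemma~\ref{L:digits}. In that case
\[
Y_{w-w_i}(\Phi^nx)=\theta^{m_i},\qquad Z_{w-w_i}(\Phi^nx)=\tau^{m_i}(\theta)=\theta^{q^{m_i}} .
\]
The last group of equations then says that $m_{i+1}=w_{i+1}q^{m_i}$ for $1\leq i<r$. Therefore $R(\Phi,x,V)=\cT_r$.

Let $r\geq2$. Then $\cT_r$ is infinite and has $O(\log\log B)$ elements up to $B$. In an infinite $p$-set, some coefficient $c_j$ with $j\geq1$ is positive. Varying only $m_j$ in \eqref{E:pset} produces $\gg\log B$ elements up to $B$. So every infinite $p$-normal set has $\gg\log B$ elements up to $B$. By the pumping lemma, the same holds for every infinite $p$-automatic set. Thus $\cT_r$ is of neither kind. \qed

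\begin{corollary}\label{C:Nonelementary}
Fix $p$. For the systems of Theorem~\ref{T:Main} with $R\neq\emptyset$, the least element of $R$ is not bounded by any tower of exponentials of fixed height in the size of the data.
\end{corollary}

\begin{proof}
Add the equation $Y_{w-w_1}=\theta$ to those of $V$. This forces $m_1=1$, so the return set has exactly one element. Since $m_{i+1}\geq2^{m_i}$, that element is at least a tower of $r-1$ twos. The size of the data is polynomial in $q=p^{2r}$, and $r$ is arbitrary.
\end{proof}

\section{The algorithm}\label{S:algorithm}

\subsection{Proof of Theorem~\ref{T:Main} (3)}
We work in the algebraic closure of the given field, and in that of $\FF_p(T)$. We use the standard algorithms of commutative algebra over finitely generated fields, such as elimination, decomposition into irreducible components, normalization, and expansion in a basis of $K$ over $K_j$ (cf.~\cite{Sei74}).

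\medskip
(I) \underline{Computing modules}. Relations over $\FF_p[\tau]$ among additive points are computed by Theorem~\ref{T:Bound}~(2). Relations over $\ZZ$ among multiplicative points are computed by comparing divisors and then working in the finite group $(K\cap\Fbar)^\times$. So we can find presentations of admissible groups, representatives for $\Gamma/\tau^j\Gamma$, and which of these lie in $\tau\Gamma$.

For a constant subgroup $H$, we enumerate constant homomorphisms to split groups until we find a surjection with kernel $H$. One exists by \S\ref{S:groups}. We then enlarge $q$ so that it is defined over $\FF_q$, splitting the $F$-set in question accordingly. The modules in Lemmas~\ref{L:mult} and~\ref{L:add} are now localizations of modules with known presentations. The Smith normal form gives their finite and free summands.

\medskip
(II) \underline{Computing the $F$-sets}. Given an irreducible $X$ of positive dimension, run two searches in parallel. The first looks for $j$ such that $[X-\gamma]$ is not $K_j$-rational for any representative $\gamma$ of $\Gamma/\tau^j\Gamma$. The second looks for $g$ such that $X-g$ is constant. By Lemma~\ref{L:constant}, at least one search ends.

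If the first ends, the proof of Lemma~\ref{L:descent} supplies equations for proper closed subsets covering $X\cap\Gamma$. If the second ends, translate and divide by the stabilizer as in \S\ref{S:ML}. Unless the result is a point, search for $j\geq1$ such that $[X-\gamma]$ is not $K_j$-rational for any representative $\gamma\notin\tau\Gamma$. This search ends by \S\ref{S:ML}. In both cases we continue with closed sets of smaller dimension. So the $F$-sets of Theorem~\ref{T:ML} are computable.

\medskip
(III) \underline{Computing $R$}. The periods, the thresholds for ``large $n$'', and the constant $C$ in Lemma~\ref{L:exponents} can be read off from the data just computed. Hence \S\ref{S:proof} produces an integer $n_1$ and an explicit description of $R\cap[n_1,\infty)$. The integers $n<n_1$ are tested directly.

To turn this description into a formula, apply Lemma~\ref{L:exponents} to each set \eqref{E:plinear}, with $\Lambda+\psi(\ZZ^m)$ in place of $\Lambda$. This rewrites the set using nonnegative exponents only. After clearing denominators and writing integer variables as differences of natural numbers, we obtain an existential definition of $R$ in $(\NN,+,k\mapsto p^k)$.

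By a theorem of Sem\"enov~\cite{Se83}, the first-order theory of $(\NN,+,k\mapsto b^k)$ is decidable for every integer $b\geq2$. Emptiness and finiteness of $R$ are sentences of this theory for $b=p$, so both are decidable. \qed

\end{document}
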